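# A short proof of the Lie–Scheffers theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system $\dot x=Y_t(x)$ has a superposition rule if and only if the vector fields $Y_t$ lie in a finite-dimensional Lie algebra. We prove this by showing that both conditions say the same thing: every element of the Lie algebra generated by the $Y_t$ is determined by its values at a fixed finite set of points. Necessity follows in a few lines from the naturality of the Lie bracket. Sufficiency is an explicit formula. The proof uses no distributions, Frobenius theorem, Lie groups or genericity assumptions.

## 1. The theorem

Manifolds are Hausdorff and second countable, and all maps and vector fields are $C^\infty$. On an $n$-dimensional manifold $N$, consider the system
$$\dot x=Y_t(x).\tag{1}$$
It has **Lie form** if
$$Y_t=\sum_{i=1}^r b_i(t)X_i,\tag{2}$$
where $X_1,\dots,X_r$ span a real Lie algebra of vector fields. Let $\mathfrak g$ be the Lie algebra generated by all the $Y_t$. Lie form means exactly that $\dim\mathfrak g<\infty$.

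For a vector field $X$ on $N$ and $q=(q_1,\dots,q_m)\in N^m$, write
$$X^{(m)}(q)=(X(q_1),\dots,X(q_m)).$$
The map $X\mapsto X^{(m)}$ is linear and preserves brackets.

A **connecting map** is a map $F:V\to N$, with $V\subset N^m$ open, such that $F(q(t))$ solves (1) whenever $q(t)$ is an $m$-tuple of solutions lying in $V$. (The term is adapted from [10].) Such a tuple passes through every point of $V$ at every time. So, by the chain rule, $F$ is connecting if and only if
$$dF\circ X^{(m)}=X\circ F\tag{3}$$
holds for every $X=Y_t$.

A **superposition rule based at** $p\in N^m$ is a map $\Phi(q;k)\in N$, defined on an open neighbourhood of $\{p\}\times N$ in $N^m\times N$, such that:

- each $\Phi_k=\Phi(\,\cdot\,;k)$ is a connecting map;
- each $\Phi(q;\,\cdot\,)$ is a diffeomorphism between open subsets of $N$, and $\Phi(p;k)=k$.

This is the classical notion, with initial values as the constants. If $q(t)$ is the tuple of solutions with $q(t_0)=p$, then every solution is given near $t_0$ by
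$$x(t)=\Phi(q_1(t),\dots,q_m(t);k),\qquad k=x(t_0).$$
The normalisation costs no generality, because we prove necessity from the much weaker hypothesis (b) below.

**Theorem 1.** *The system (1) has a superposition rule if and only if it has Lie form. More precisely, for each $p\in N^m$ the following are equivalent.*

*(a) There is a superposition rule based at $p$.*

*(b) The values $F(p)$ of the connecting maps defined near $p$ are dense in $N$.*

*(c) The evaluation map $\operatorname{ev}_p:\mathfrak g\to T_pN^m$, $X\mapsto X^{(m)}(p)$, is injective.*

Call $p$ **determining** if (c) holds. Section 2 proves the theorem. Section 3 translates it into the language of local and generic foliations used in [2], and covers partial differential equations.

### Previous proofs

The theorem goes back to Lie and Scheffers [1]; see [6] for its history. The standard modern proof is that of Cariñena, Grabowski and Marmo [2, Theorem 1]. Their proof of necessity has five steps:

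1. Invert $\Phi$ to obtain a foliation of $N^{m+1}$.
2. Pass to the regular part of the distribution generated by the $Y_t^{(m+1)}$ and their brackets.
3. Choose a frame of prolonged fields whose projections to $N^m$ are independent.
4. Prove a lemma showing that the coefficients of a prolonged field in this frame do not depend on the first variable.
5. Permute the variables to conclude that these coefficients are constant.

For sufficiency they use generic independence of prolonged fields, apply the Frobenius theorem, and enlarge the resulting foliation.

Blázquez-Sanz and Morales-Ruiz [3] give a detailed complex-analytic proof along these lines, and also settle a different, global problem. Lázaro-Camí and Ortega [4] give a stochastic version. The most economical earlier proof of necessity that I know is by Grabowski and de Lucas [5, §5]. It replaces step 5 by freezing the last $m$ variables, and keeps steps 1–4. Carballal and de Lucas have announced an approach to the PDE case through action Lie algebroids [11], which I know only in outline.

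### What is new

The contribution is the proof, organised around criterion (c).

**Necessity.** We freeze the $m$ points at the start instead of at the end. This removes all five steps. There are no structure functions to be proved constant, so the key lemma of [2] and [5] is not needed in any form. We do not even need invertibility or continuity in $k$.

**Sufficiency.** Generic independence is replaced by a dimension count at a single tuple. The two foliations are replaced by one formula, checked by one differentiation. This formula covers all initial values at once, including singular points of $\mathfrak g$. Neither transitivity nor completeness is assumed.

Several ingredients are known. The map induced by $\Phi_k$ on Lie algebras appears, for another purpose, in [5, Theorem 6.5]. Products of flows are the device of Wei and Norman [8]. Recovering a transformation from its action on particular solutions is the classical way to compute superposition rules; see [9]. Step 2 below is elementary linear algebra, related to the results on orbit dimensions in [7].

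## 2. Proof of Theorem 1

Clearly (a) implies (b), since $\Phi_k(p)=k$.

**Step 1: (b) implies (c).** Let $F$ be a connecting map defined near $p$. Brackets of $F$-related vector fields are $F$-related, so the fields $X$ satisfying (3) form a Lie algebra. It contains every $Y_t$, and hence contains $\mathfrak g$. Therefore
$$X(F(p))=dF_p(\operatorname{ev}_pX)\qquad\text{for all }X\in\mathfrak g.\tag{4}$$
If $\operatorname{ev}_pX=0$, then $X$ vanishes at all the points $F(p)$. These are dense, so $X=0$.

**Step 2: a determining tuple exists if and only if (1) has Lie form.** If $p\in N^m$ is determining, then $\dim\mathfrak g\le nm$. Expanding $Y_t$ in a basis of $\mathfrak g$ gives (2). The $b_i(t)$ are smooth, being linear functions of $\operatorname{ev}_pY_t$.

Conversely, let $\dim\mathfrak g<\infty$. As long as some nonzero $X\in\mathfrak g$ vanishes at all the points chosen so far, add a point where $X$ does not vanish. Each addition lowers the dimension of the subspace of $\mathfrak g$ vanishing at the chosen points. After at most $\dim\mathfrak g$ additions the tuple is determining. (If $\mathfrak g=0$, any tuple will do.)

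**Step 3: (c) implies (a).** Let $X_1,\dots,X_r$ be a basis of $\mathfrak g$, with local flows $\phi^1,\dots,\phi^r$. Put
$$g_u=\phi^1_{u_1}\circ\dots\circ\phi^r_{u_r},\qquad u\in\mathbb R^r.$$
Then $g_u(x)$ is defined on an open neighbourhood of $\{0\}\times N$, and $g_0=\mathrm{id}$. Each $g_u$ is a diffeomorphism between open subsets of $N$. It acts on tuples componentwise.

These flows preserve $\mathfrak g$. Indeed, let $X,Z\in\mathfrak g$, let $\phi$ be the flow of $X$, and put $Z_\tau=e^{-\tau\operatorname{ad}X}Z\in\mathfrak g$. Then
$$\tfrac{d}{d\tau}\,\phi_\tau^*Z_\tau=\phi_\tau^*\bigl([X,Z_\tau]+\dot Z_\tau\bigr)=0,$$
so $\phi_\tau$ carries $Z$ to $Z_\tau$. The chain rule now gives
$$\frac{\partial}{\partial u_i}\,g_u(x)=A_{i,u}(g_u(x)),\qquad
A_{i,u}=e^{-u_1\operatorname{ad}X_1}\cdots e^{-u_{i-1}\operatorname{ad}X_{i-1}}X_i\in\mathfrak g.\tag{5}$$
Since $A_{i,0}=X_i$, the $A_{i,u}$ form a basis of $\mathfrak g$ for $u$ in a ball $B$ about $0$.

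Choose a submanifold $S\subset N^m$ through $p$ with $T_pS$ complementary to $\operatorname{ev}_p\mathfrak g$. By (c), the map $(u,s)\mapsto g_u(s)$ has invertible differential at $(0,p)$. After shrinking $B$ and $S$, it is a diffeomorphism from $B\times S$ onto a neighbourhood of $p$. Wherever $g_u(k)$ is defined, set
$$\boxed{\ \Phi(g_u(s);k)=g_u(k).\ }\tag{6}$$
Then $\Phi(p;k)=k$, and each $\Phi(q;\,\cdot\,)$ is one of the diffeomorphisms $g_u$.

Differentiate (6) with respect to $u_i$ and use (5). At $q=g_u(s)$ this gives
$$d\Phi_k\bigl(A_{i,u}^{(m)}(q)\bigr)=A_{i,u}(\Phi_k(q)).$$
So $F=\Phi_k$ satisfies (3) at $q$ for a basis of $\mathfrak g$, and by linearity for every $Y_t$. Thus each $\Phi_k$ is connecting. $\qquad\blacksquare$

The proof also gives Lie's inequality $\dim\mathfrak g\le nm$. It shows that the least number of particular solutions in a rule is the least length of a determining tuple.

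## 3. Other formulations

Nothing in this section is needed for Theorem 1. Its purpose is to show that the theorem contains the statements of [2], where all constructions are understood to be "generic and local".

### Foliations

In [2], a rule is described as a foliation of codimension $n$ on an open set $W\subset N\times N^m$. Its leaves project diffeomorphically onto open subsets of $N^m$, and all the $Y_t^{(m+1)}$ are tangent to them. Call this a **superposition foliation**, and call it **generic** if $W$ is dense.

Tangency of $X^{(m+1)}$ to the graph $\{(F(q),q)\}$ is exactly (3). So a superposition foliation is just a foliation by graphs of connecting maps.

**Corollary 2 (local form).** *If there is a superposition foliation near $(x,p)$, then (1) has Lie form near $x$. If (1) has Lie form on a nonempty open set $U$, then there is a superposition foliation on a neighbourhood of $U\times\{p\}$, for some $m$ and some $p\in U^m$.*

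*Proof.* Let $W$ be the domain of the foliation, and put $W_p=\{y:(y,p)\in W\}$. By (4), every element of $\ker\operatorname{ev}_p$ vanishes on the open set $W_p\ni x$. Hence $\dim\mathfrak g|_{W_p}\le nm$.

Conversely, apply Theorem 1 on $U$. The map $(k,q)\mapsto(\Phi(q;k),q)$ is a diffeomorphism onto a neighbourhood of $U\times\{p\}$. It carries the sets $k=\text{const}$ to graphs of connecting maps. $\blacksquare$

The generic form involves the following condition, the infinitesimal version of "effective on subsets" in [7]:

> **(E)** No nonzero element of $\mathfrak g$ vanishes on a nonempty open set.

**Corollary 3 (generic form).**

*(i) The system has a generic superposition foliation if and only if it has Lie form on $N$ and (E) holds.*

*(ii) Suppose that the system locally has Lie form. Then every nonempty open set contains a nonempty open set $U$ such that the system restricted to $U$ has a generic superposition foliation. If $N$ is a connected analytic manifold and each $Y_t$ is analytic, then the system has one on $N$ itself.*

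*Proof.* (i) Let $W$ be dense. For each nonempty $O$ in a countable base of $N$, the set $\{p:W_p\cap O\ne\emptyset\}$ is open and dense in $N^m$. By Baire's theorem, $W_p$ is dense for a dense set of tuples $p$. These tuples satisfy (b), so they are determining. This gives Lie form. It also gives (E), because $O^m$ contains a determining tuple for every nonempty open $O$.

Conversely, take $m=\max(1,\dim\mathfrak g)$. Under (E), each point in Step 2 can be chosen in any prescribed nonempty open set. Hence determining tuples are dense in $N^m$. Each of them gives a foliated neighbourhood of $N\times\{p\}$, as in Corollary 2. Choose countably many of these neighbourhoods, $D_1,D_2,\dots$, with dense union. The open sets $D_j\setminus\overline{D_1\cup\dots\cup D_{j-1}}$ are disjoint and still have dense union. Together they carry the required foliation.

(ii) Among the nonempty open subsets of the given set, choose $U$ to minimise $\dim\mathfrak g|_U$. The minimum is finite, and minimality gives (E) on $U$. Now apply (i). In the connected analytic case, (E) holds on $N$ by the identity theorem. Then $\mathfrak g\to\mathfrak g|_U$ is injective, so (i) applies on $N$. $\blacksquare$

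The passage to $U$ in (ii) cannot be avoided for smooth systems. Consider $\dot x=f(x)$ on $\mathbb R$, where $f(x)=e^{-1/x}$ for $x>0$ and $f(x)=0$ otherwise. It has Lie form, but (E) fails on every neighbourhood of $0$. So the generic assertion of [2] must be read as in (ii). Theorem 1 needs no such qualification: this equation has a rule based at $p=1$.

### Partial differential equations

Theorem 2 of [2] concerns systems
$$\frac{\partial x}{\partial t^a}=Y_{a,t}(x),\qquad a=1,\dots,\ell,\quad t\in\mathbb R^\ell,$$
that are integrable, so that a local solution passes through every $(t,x)$. Let $\mathfrak g$ be generated by all the $Y_{a,t}$. By the chain rule, a map is connecting if and only if (3) holds for every $X=Y_{a,t}$. This characterisation is the only use we made of the differential equation. Theorem 1 and both corollaries therefore hold with the same proofs, with Lie form meaning $Y_{a,t}=\sum_i b_{a,i}(t)X_i$.
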